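\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fin}{{\rm fin}}

\begin{document}

\title[Potentials of nonsingular hyperbolic layers]
{Hodge classes and potentials of nonsingular hyperbolic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Vassiliev and Ebeling, the attraction force of a generic
hyperbolic layer of degree $d\ge3$ in $\R^n$, $n\ge3$, is non-algebraic outside
the hyperbolicity domain. We prove that for {\em every} compact layer with
nonsingular complex projective closure this force cannot even be expressed by
quadratures, in any domain other than the hyperbolicity domain. For non-compact
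layers we prove the same in the first zone and in the zones surrounding compact
ovals. Nonsingularity cannot be omitted: in each even dimension $n\ge4$ there
are irreducible hyperbolic layers of arbitrarily high degree, singular only at
infinity, whose potential is algebraic everywhere.
\end{abstract}

\maketitle

\section{Introduction}

According to Newton, the gravitational field of a uniform spherical shell
vanishes in its cavity, and outside the shell it is the field of a point mass.
Ivory [I] found the corresponding statements for ellipsoids. Arnold [A] showed
that the first statement survives for hyperbolic surfaces of any degree $d$ in
$\R^n$: the standard charge on such a surface exerts no force in the
hyperbolicity domain (see also [G]).

Vassiliev [V 98] asked whether in the other domains the force is at least an
algebraic vector-function. He showed that this is so if $n=2$ or $d=2$. For
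$n,d\ge3$ he proved that it is not so if the surface is generic and $n+d\ge8$,
and Ebeling [E] removed this inequality. Genericity ($S$-genericity in [V 98])
means that the complex projective closure of the surface is nonsingular, that it
is transversal to the hyperplane at infinity and to the absolute quadric in this
hyperplane, and that almost all its tangencies with isotropic cones are simple.
Under these conditions the monodromy group of the potential is a reflection
group in the vanishing lattice of a complete intersection, and the proof is a
study of this lattice.

We keep only the first of these conditions, which does not involve the Euclidean
structure, and obtain a stronger conclusion. For a compact nonsingular
hyperbolic layer with $n,d\ge3$, the force is not {\em Liouvillian} (expressible
by quadratures) in any domain except the hyperbolicity domain. If the layer is
not compact, the same holds in the first zone and in all zones surrounding
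compact ovals (Theorem 1). Thus a nonsingular hyperbolic layer of degree $d\ge2$
has an everywhere algebraic force only in the known cases $n=2$ and $d=2$. A
version of this result holds for polynomial densities and without hyperbolicity
(Theorem 2).

It is natural to expect that irreducibility of the surface would suffice. This
is false: in every even dimension $n\ge4$, suitable small perturbations of a
union of concentric spheres are irreducible, smooth in $\C^n$, and have
algebraic potentials (Theorem 3). The cases that we do not settle are listed in
\S\ 3.3.

Our proof uses Hodge theory in place of the classification of lattices. The
potential is a period of a family of complete intersections of even dimension
$2m$. If it is Liouvillian, then its ramification at a tangency with an
isotropic cone would produce a vanishing cycle that has Hodge type $(m,m)$ for
all values of the parameter. For $d\ge3$ we construct enough differential forms
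to exclude this (\S\S\ 4, 5). It follows that a Liouvillian potential satisfies
a second differential equation with constant coefficients, besides the Laplace
equation. Then all harmonic moments of the charge surrounded by the zone vanish,
and in \S\ 6 we show that this contradicts hyperbolicity.

The description of the potential by cycles vanishing on sections by isotropic
cones is due to Vassiliev [V 98]. Deligne's semisimplicity theorem was recently
applied by Shan [Sh] to Newton's other problem, on algebraically integrable
bodies. The analogous question for plane domains is studied in [HS]. Our
counterexamples depend on a parity effect for surfaces of revolution; related
effects were used for quadrature domains in [Ka] and for volume functions in
[V 18].
\medskip

We write $x\cdot y=\sum x_iy_i$ and $q(y)=y\cdot y$, also for complex vectors. A
vector $y$ is {\it isotropic} if $q(y)=0$. The word ``generic'' means ``outside
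a proper algebraic subset''.

\section{Monodromy and Hodge theory of periods}

Here we collect the general facts that are used below.

\subsection{Periods and quadratures}

A {\it period} is the integral of a rational form over a cycle in the fibre of
an algebraic family, considered as a function of the parameter $x\in\C^n$. Its
branches span a finite-dimensional representation of the monodromy group, and it
satisfies a differential system with regular singularities [D 70].
\medskip

{\bf Definition 1.} An analytic germ is {\it Liouvillian} if it lies in a field
obtained from $\C(x)$ by finitely many adjunctions of algebraic elements, of
functions whose first partial derivatives lie in the previous field, and of
exponentials of such functions.
\medskip

A function is Liouvillian if and only if all its first derivatives are. In
particular, a non-Liouvillian potential has a non-algebraic gradient. The
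monodromy group of a Liouvillian period is {\it almost solvable}, that is, it
has a solvable subgroup of finite index (the Picard--Vessiot--Kolchin theorem,
see [Kh]).

\subsection{Classes with finite orbits}

Consider a family of smooth projective varieties over a smooth connected
quasiprojective base. Let $\cV$ be the local system of their middle homology
groups with complex coefficients, identified with cohomology by Poincar\'e
duality. Let $\cV_\fin\subset\cV$ consist of the classes with finite monodromy
orbit. The Hodge filtration is denoted by $\cF^\bullet$.
\medskip

{\bf Proposition 1.} {\it a) The system $\cV$ is completely reducible, and the
identity component of the Zariski closure of its monodromy group is semisimple
{\rm [D 71, 4.2.6, 4.2.9]}. Hence $\cV=\cV_\fin\oplus\cV_\infty$, where no
non-zero subquotient of $\cV_\infty$ has almost solvable monodromy.

b) This is a decomposition of rational variations of Hodge structure, and the
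Hodge decomposition of $\cV_\fin$ is flat {\rm [D 71, 4.1.2], [Sc, 7.22]}.

c) The primitive part of $\cV$ is an orthogonal sum of complex variations of
Hodge structure with irreducible local systems {\rm [D 87, 1.13]}.}
\medskip

{\bf Corollary 1.} {\it Let the fibres have dimension $2m$. Suppose that over a
small disc with coordinate $\xi$ the family degenerates at $\xi=0$ only at
finitely many points, near which it has the form
$s^{p+1}+w_1^2+\dots+w_{2m}^2=\xi^e$. If $\delta$ is a linear combination of
cycles vanishing at these points, then its component $\delta_\fin\in\cV_\fin$
has type $(m,m)$ in every fibre.}
\medskip

Indeed, the vanishing cycles of singularities $A_p$ have type $(m,m)$ in the
limit Hodge structure [St]. The projection to $\cV_\fin$ is a morphism of limit
Hodge structures, and the Hodge decomposition of $\cV_\fin$ is flat.

\subsection{Harmonic periods}

A hypersurface in $\C^n$ is {\it characteristic} if its normals are isotropic. A
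Lagrangian variety contained in $\{q(\xi)=0\}\subset T^*\C^n$ is invariant under
the flow $(x,\xi)\mapsto(x+t\xi,\xi)$. So a characteristic hypersurface is swept
out by isotropic lines, along each of which the normal direction is constant and
equal to the direction of the line.
\medskip

{\bf Proposition 2.} {\it Let $f$ be a period on $\C^n$, $n\ge3$, with
$\Delta f=0$.

a) All branches of $f$ are holomorphic at generic points of any irreducible
non-characteristic hypersurface.

b) Suppose that they are also holomorphic at generic points of any irreducible
hypersurface whose normals form a dense subset of the isotropic cone. Then
$D(\partial)f=0$ for some polynomial $D$ not divisible by $q$.}
\medskip

{\it Proof.} The module $\cU$ generated by $f$ over the Weyl algebra is
torsion-free over $\C[x]$ and regular holonomic; see [HTT] for the notions used
here. Its characteristic variety lies in $\{q(\xi)=0\}$. So $\cU$ is
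$\cO$-coherent at generic points of a non-characteristic hypersurface, which
gives a).

Suppose that a component of the characteristic variety projects onto a dense
subset of the isotropic cone in the $\xi$-space. It is the conormal variety of
some $Y\subset\C^n$. Locally it consists of the points $(x(\xi)+t\xi,\xi)$,
$q(\xi)=0$. For large $t$ the map $\xi\mapsto x(\xi)+t\xi$ has rank $n-1$, so
$Y$ is a hypersurface. Near a generic point of $Y$ a basis $f_1,\dots,f_l$ of
branches of $f$ is holomorphic, and $Lf\mapsto(Lf_1,\dots,Lf_l)$ embeds $\cU$ in
$\cO^l$. Thus $\cU$ is $\cO$-coherent there, a contradiction. Hence the
projection of the characteristic variety to the $\xi$-space has dimension at
most $n-2$.

Choose a hyperplane $x_n=c$ through a point where $f$ is holomorphic. It is
non-characteristic for $\cU$. Therefore $\cU'=\cU/(x_n-c)\cU$ is a regular
holonomic module on $\C^{n-1}$ whose characteristic variety has a non-dense
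projection to the dual space $\C^{n-1}$. For any regular holonomic module, the
generic rank of the Fourier transform equals the degree of this projection,
counted with multiplicities [IT, Theorem 1.2] (cf.\ [Br, 8.6]). So this rank is
zero, that is, every element of $\cU'$ is annihilated by a non-zero polynomial
in $\partial_1,\dots,\partial_{n-1}$. Let $D$ be such a polynomial annihilating
the classes of $f$ and $\partial_nf$. The harmonic function $D(\partial)f$ has
zero Cauchy data on $x_n=c$, and hence vanishes. \qed

\section{Surface potentials and main theorems}

\subsection{Potential of a hyperbolic layer}

From now on $n\ge3$, and $F$ is a real polynomial of degree $d\ge3$ in $n$
variables, with principal part $\bar F$ and homogenization ${\bf F}(z_0,z)$. Let
$M\subset\R^n$, $W\subset\C^n$ and $\bar W\subset\C P^n$ be its zero sets. We
call $\bar W$ {\it nonsingular} if ${\bf F}$ has no critical points except the
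origin. Put
$$\omega=dy/dF,\qquad \rho=q(\nabla F),\qquad C=\{y\in W:\ \rho(y)=0\}.$$

{\bf Definition 2.} The polynomial $F$ is {\it strictly hyperbolic} with respect
to a point of $\R^n\setminus M$ if every real line through this point meets
$\bar W$ in $d$ distinct real points. Such points form the {\it hyperbolicity
domain}, which is a union of components of $\R^n\setminus M$. We place the origin
in it. The {\it $k$-th zone} $Z_k$ is the set of $x\notin M$ for which the
segment $[0,x]$ meets $M$ in exactly $k$ points.
\medskip

If every ray from the origin meets $M$ at least $k\ge1$ times, then the first
$k$ intersection points sweep out nested compact ovals $M_1,\dots,M_k$, and
$Z_k$ is the domain adjacent to $M_k$ from outside. We then say that $Z_k$ {\it
surrounds compact ovals}. If $M$ is compact, then $d$ is even and the components
of $\R^n\setminus M$ are $Z_0,\dots,Z_{d/2}$; all of them except $Z_0$ have this
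property.
\medskip

{\bf Definition 3.} Orient $M$ so that $\omega$ defines the measure
${\rm sgn}(y\cdot\nabla F)\,dS/|\nabla F|$ (this is the {\it Arnold cycle}). The
{\it potential with density} $P$, where $P$ is a polynomial, is
$$u(x)=\int_M G(x-y)P(y)\,\omega ,$$
where $G={\rm const}\cdot|x|^{2-n}$ is the fundamental solution of the Laplace
operator. If $M$ is not compact we assume $\deg P\le d-3$, so that the integral
converges. The {\it standard charge} corresponds to $P=1$. The {\it attraction
force} is $-\nabla u$.
\medskip

If $\deg P\le d-3$, then $u=0$ in $Z_0$ (Arnold's theorem). Indeed, the
contribution of a line $x+t\theta$, $x\in Z_0$, is proportional to the sum of
residues of $tP/F$ on it, which is zero.

Near any point of $W\setminus C$ the Cauchy problem
\begin{equation}
\Delta v=0,\qquad v|_W=0,\qquad \nabla v|_W=P\,\nabla F/\rho \label{cauchy}
\end{equation}
has a unique holomorphic solution. If $W$ is irreducible, these solutions are
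analytic continuations of one another. Near a point of $M$, let $\chi$ be the
characteristic function of the side remote from the origin. Then $u-\chi v$ is
harmonic. So $u$ continues analytically across $M$ from either side, and {\it
the two continuations differ by $v$}. Up to sign, this also holds for the
potential of a charge $\pm P\omega$ on a non-hyperbolic smooth surface.

\subsection{Statements}\mbox{}
\medskip

{\bf Theorem 1.} {\it Let $n\ge3$, $d\ge3$, let $F$ be strictly hyperbolic and
$\bar W$ nonsingular. Then the potential of the standard charge is not
Liouvillian

a) in any component of the first zone;

b) in any zone surrounding compact ovals.

\noindent In particular, if $M$ is compact, then the attraction force is neither
algebraic nor Liouvillian in any component of $\R^n\setminus M$ other than the
hyperbolicity domain.}
\medskip

{\bf Theorem 2.} {\it Let $n\ge3$, $d\ge3$ and let $\bar W$ be nonsingular ($F$
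need not be hyperbolic). Suppose that either

(i) $P\ne0$ and $\deg P\le d-3$, or

(ii) $P$ is not in the ideal $(F,\rho)$, and $q$ does not divide $\bar F$ (which
is automatic for $n\ge4$).

\noindent Then the solution of (\ref{cauchy}) is not Liouvillian. Hence the
potential of the charge $\pm P\omega$ cannot be Liouvillian on both sides of any
piece of $M$.}
\medskip

Some restriction on $P$ is necessary: if $F$ is harmonic and $P=\rho$, then
$v=F$. Since $u=0$ in $Z_0$, Theorem 1a) is a special case of Theorem 2.
\medskip

{\bf Theorem 3.} {\it Let $n\ge4$ be even, and let $F$ be one of the polynomials
$$f(q(y))-\varepsilon y_1,\qquad\qquad y_2^2+\dots+y_n^2-h(y_1),$$
where $f$ is a real polynomial of degree at least $2$ with distinct positive
roots, $\varepsilon\ne0$ is small, and $h$ is a real cubic with three distinct
real roots. Then $F$ is irreducible and strictly hyperbolic, $W$ is smooth, and
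the potential of the standard charge is algebraic in every component of
$\R^n\setminus M$.}
\medskip

The first of these surfaces is compact and can have any even degree $d\ge4$.
Theorems 2, 1b) and 3 are proved in \S\S\ 5, 6 and 7 respectively.

\subsection{Remaining cases}

For non-compact nonsingular layers that are not $S$-generic, we do not settle
the zones not listed in Theorem 1. If $n\le4$, the potential of the standard
charge in such a zone is either zero or not Liouvillian (Theorem 4b)), but we
have not excluded the first alternative. For $S$-generic layers see the Remark
in \S\ 5.2. We also do not know whether a singular irreducible hyperbolic layer
of degree $d\ge3$ in an odd-dimensional space can have an algebraic force.

\section{The family of complete intersections associated with a potential}

\subsection{Two kinds of periods}

Let $N=2m+2$ be the even one of the numbers $n$, $n+1$; thus $m\ge1$. We regard
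$F$ and $P$ as polynomials on $\C^N\supset\C^n$, independent of $y_N$ if $n$ is
odd. The extra variable replaces the twisted homology used in [V 98]. For
$x\in\C^n$ put
$$g(y)=q(y-x),\qquad X_x=\{y\in\C^N:\ F(y)=g(y)=0\}.$$
If $X_x$ is smooth and $\gamma\in H_{2m}(X_x,\C)$, let $t\gamma$ be the double
Leray tube over $\gamma$, and
$$I_P(\gamma)=\int_{t\gamma}\frac{P\,dy}{F\,g^m},\qquad
J_P(\gamma)=\int_{t\gamma}\frac{P\,dy}{F^m g}.$$
These periods coincide for $m=1$, that is, for $n\le4$. The function
$I_P(\gamma)$ is harmonic, because $g^{-m}$ is harmonic in $x\in\C^N$ and for
odd $n$ the integral does not depend on $x_N$. By the residue formula,
\begin{equation}
I_P(\gamma)={\rm const}\cdot\partial_\tau^{m-1}\Big|_{\tau=0}
\int_{\gamma(\tau)}\frac{P\,dy}{dF\wedge dg},\label{GL}
\end{equation}
where $\gamma(\tau)$ is the nearby cycle in $\{F=0,\ g=\tau\}$.

Let $y^0\in W\setminus C$, let $\nu$ be a unit normal to $W$ at $y^0$, and
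$x=y^0+\xi\nu$ with small $\xi$. The restriction of $g$ to $\{F=0\}$ has a Morse
critical point $y^0$ with critical value $\xi^2$. Denote the corresponding
vanishing cycle in $X_x$ by $\kappa$.
\medskip

{\bf Lemma 1.} {\it The solution of (\ref{cauchy}) equals $c\,I_P(\kappa)$,
where $c\ne0$ is a constant.}
\medskip

{\it Proof.} Substitute $y=y^0+\xi\eta$. The variety $X_x$ becomes a holomorphic
deformation of the quadric $\{\eta\cdot\nu=0,\ q(\eta)=-1\}$. Since $N-1-2m=1$,
the period $I_P(\kappa)$ is $\xi$ times a holomorphic function of $(y^0,\xi)$.
By (\ref{GL}), the value of this function at $\xi=0$ is
$P(y^0)/(\nu\cdot\nabla F(y^0))$ times a non-zero multiple of the $(m-1)$-th
derivative of $(\tau-1)^{m-1/2}$ at $\tau=0$. This derivative is not zero. So
$I_P(\kappa)$ has the required Cauchy data up to a constant factor. \qed
\medskip

Crossing $M$ several times, we obtain the following statement.
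\medskip

{\bf Corollary 2.} {\it If $F$ is strictly hyperbolic and $\deg P\le d-3$, then
in each zone $u=I_P(\gamma)$, where $\gamma$ is a linear combination of cycles
obtained from $\kappa$ by the Gauss--Manin connection.}

\subsection{Singular fibres}

Until the end of \S\ 6 we assume that $\bar W$ is nonsingular. Then the Gauss
map of $\bar W$ is finite, being given by forms of positive degree without common
zeros. On $W$ it is $y\mapsto(\zeta:\zeta\cdot y)$, where $\zeta=\nabla F(y)$.
Since $d(\zeta\cdot y)=y\cdot d\zeta$ on $W$, the map
$y\mapsto[\zeta]\in\C P^{n-1}$ is an immersion at generic points of every
subvariety of $W$. Consequently the normals of $W$ are dense in $\C^n$, every
component of $C$ has dimension $n-2$, and the normals at its points are dense in
the isotropic cone.
\medskip

{\bf Lemma 2.} {\it If $n\ge4$, then $\bar F$ is irreducible and does not divide
$q(\nabla\bar F)$. Hence $q$ does not divide $\bar F$, and the ideal $(F,\rho)$
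contains no non-zero polynomial of degree less than $d$.}
\medskip

{\it Proof.} The hypersurface $Y=\{\bar F=0\}\subset\C P^{n-1}$ has finitely many
singular points, as they lie in one fibre of the Gauss map. So it is reduced and
irreducible. Suppose that the cone over $Y$ is characteristic. For a generic
$z\in Y$ the vector $\zeta=\nabla\bar F(z)$ is not proportional to $z$, since
otherwise $Y\subset\{q=0\}$. By \S\ 2.3 the line joining $z$ and $\zeta$ lies in
$Y$, and along it $\nabla\bar F$ is $\zeta$ times a binary form of degree $d-1$.
A zero $a$ of this form is a singular point of $Y$, and we may take the same $a$
for all generic $z$. As $\zeta\cdot z=\zeta\cdot\zeta=0$, the restriction of $q$
to our line is degenerate. Thus $Y$ lies in the quadric
$q(a)q(z)=(a\cdot z)^2$, which contradicts $d\ge3$.

The principal parts of $F$ and $\rho$ are therefore coprime, and so they generate
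the principal parts of all elements of $(F,\rho)$. \qed
\medskip

A point $y\ne x$ is singular on $X_x$ if and only if $y\in C$ and $x=\Phi(y,t)$
for some $t$, where
$$\Phi:C\times\C\to\C^n,\qquad \Phi(y,t)=y+t\nabla F(y).$$
On every component of $C\times\C$ this map has rank $n-1$ for generic $y$ and
large $t$. Thus the closure $\Sigma$ of its image is a hypersurface (or is
empty). Its normal at $\Phi(y,t)$ is $\nabla F(y)$. So each component of $\Sigma$
is characteristic, with normals dense in the isotropic cone; in particular it
differs from $W$.

Let $K\subset\C^N$ be the isotropic cone. We view $X_x$ as the zero set of the
function $\eta\mapsto F(x+\eta)$ on $K$.
\medskip

{\bf Lemma 3.} {\it Let $x^0$ be a generic point of a component of $\Sigma$, and
$\psi$ a reduced local equation of $\Sigma$.

a) The variety $X_{x^0}$ has finitely many singular points $y^1,\dots,y^l$. Near
$y^i$, in suitable coordinates on $K$ depending on $x$,
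\begin{equation}
F(x+\eta)=e\cdot\big(s^{p_i+1}+w_1^2+\dots+w_{2m}^2-\psi(x)\big),\label{nf}
\end{equation}
where $e$ is an invertible function.

b) The singular scheme of $X_{x^0}$ lies in the line $L=x^0+\C\nabla\psi(x^0)$,
and $\sum_i(p_i+1)\le d$.}
\medskip

{\it Proof.} a) The set $\Phi^{-1}(x^0)$ is finite and consists of generic points
$(y,t)$ of components of $C\times\C$. The second differential of $g$ on $\{F=0\}$
at $y$ is proportional to the restriction of $q+t\,d^2F$ to $\nabla F(y)^\perp$.
It has corank $1$ for $t=0$, and hence corank at most $1$ for generic $t$. So the
singularity is of some type $A_p$, and by genericity it persists along $\Sigma$
near $x^0$. By the Morse lemma with parameters, $F(x+\eta)$ takes the form
$s^{p+1}+\sum w_j^2-\psi(x)e$. The function $e$ is invertible because
$\nabla F\ne0$. Dividing by $e$ and rescaling $s,w$, we get (\ref{nf}).

b) Differentiate (\ref{nf}) with respect to $x$. On the singular scheme
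$\{w=0,\ s^{p_i}=0\}$ we obtain $\nabla F=-e\nabla\psi(x^0)$. On this scheme
$\eta$ is a multiple of $\nabla F$, so the scheme lies in $L$. The direction of
$L$ is isotropic, so the derivative of $F$ along $L$ vanishes on the scheme.
Therefore $F|_L$ has a zero of order at least $p_i+1$ at $y^i$. Finally,
$F|_L\ne0$ because $x^0\notin W$. \qed

\subsection{Behaviour at infinity}

Choose a smooth projective compactification $\tilde W$ of $\{F=0\}\subset\C^N$
with simple normal crossing boundary, on which the map
$y\mapsto(\phi_0:\phi:\phi_{N+1})=(1:y:q(y))$ extends to a morphism to
$\C P^{N+1}$. Let $\tilde X_x\subset\tilde W$ be the divisor
$$\phi_{N+1}-2x\cdot\phi+q(x)\phi_0=0;$$
its finite part is $X_x$. Let $\Sigma_\infty\subset\C^n$ be the algebraic set of
those $x$ for which $\tilde X_x$ is not transversal to some stratum of the
boundary.
\medskip

{\bf Lemma 4.} {\it We have $\Sigma_\infty\ne\C^n$, and $\bar F$ vanishes on the
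normals of every hypersurface contained in $\Sigma_\infty$. In particular $W$ is
not contained in $\Sigma_\infty$. If $q$ does not divide $\bar F$, the same is
true for any irreducible hypersurface with normals dense in the isotropic cone.}
\medskip

{\it Proof.} On the boundary $\phi_0=0$, hence $q(\phi)=0$ and $\bar F(\zeta)=0$,
where $\zeta$ consists of the first $n$ coordinates of $\phi$. On a stratum the
equation of $\tilde X_x$ is $\phi_{N+1}=2x\cdot\zeta$. At its solutions
$\zeta\ne0$, since otherwise all coordinates would vanish. So the solutions form
a smooth hypersurface in the product of the stratum and $\C^n$. The set
$\Sigma_\infty$ is the union of the critical values of the projections of these
hypersurfaces to $\C^n$, and Sard's theorem applies. At a critical point the
image of the differential is $\zeta^\perp$. Thus $\zeta$ is the normal to any
hypersurface of critical values at its generic point. \qed
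\medskip

Over the complement of $W\cup\Sigma\cup\Sigma_\infty$ we now have local systems
$$\cH=H_{2m}(X_x,\C)\longrightarrow\tilde\cH=H_{2m}(\tilde X_x,\C),$$
and Proposition 1 applies to $\tilde\cH$. Near a generic point of $W$ the family
degenerates only as described in \S\ 4.1. If $q$ does not divide $\bar F$, then
near a generic point of $\Sigma$ it degenerates only as described in Lemma 3.

\subsection{Hodge level of the periods $J_P$}

The projective closure of $X_x$ may be singular at infinity for all $x$. The
next lemma holds nevertheless.
\medskip

{\bf Lemma 5.} {\it If $x$ is generic and $\deg P\le d-3$, then the linear form
$J_P$ on $\cH$ is the restriction of a class in
$\cF^{m+1}H^{2m}(\tilde X_x)$. So $J_P(\gamma)$ depends only on the image of
$\gamma$ in $\tilde\cH$, and vanishes if this image has type $(m,m)$.}
\medskip

{\it Proof.} The image of $\cF^{m+1}$ in $H^{2m}(X_x)$ is the same for all smooth
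projective compactifications of $X_x$ [D 71, 2.3.5, 3.2.17]. So we may use
another one.

Let $\bar K\subset\C P^N$ be the closure of $K$. For $\lambda\in\C^*$ put
$$F_{x,\lambda}(z_0,z)={\bf F}(\lambda z_0,\,z+\lambda z_0x).$$
Its zero set in $K$ is $\lambda(X_x-x)$. The ideal sheaf
${\mathcal I}=(F_{x,\lambda},z_0)=(\bar F,z_0)$ on $\bar K$ does not depend on
$x,\lambda$. Take a resolution $\tilde K\to\bar K$, an isomorphism over
$K\setminus0$, on which ${\mathcal I}$ is locally generated by one function
$\iota$. Let $X'\subset\tilde K$ be the divisor $F_{x,\lambda}/\iota=0$.

At the points of $X'$ the function $z_0/\iota$ is invertible. The derivatives of
$F_{x,\lambda}$ with respect to $x$ and $\lambda$ span the same space as the
functions $z_0\,\partial_i{\bf F}$, $0\le i\le n$, taken at
$(\lambda z_0,z+\lambda z_0x)$. These $\partial_i{\bf F}$ have no common zero on
$\bar K$. For even $n$ this is the nonsingularity of $\bar W$. For odd $n$ their
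only common zero $(0:\dots:0:1)$ is not on $\bar K$. Hence the total space of the
family $X'$ is smooth, and $X'$ is smooth for generic $(x,\lambda)$. It contains
a copy of $X_x$ as an open subset.

Taking the residue along $g=0$, we see that $J_P$ is given by the form
$P\,(dy/dg)/F^m$ on the cone. The form $dy/dg$ has a pole of order $N-1$ at
infinity and is regular on the resolution of the vertex. Thus near infinity our
form is a holomorphic multiple of
$$z_0^{\,j}\,\Omega/F_{x,\lambda}^m,\qquad
j=md-(N-1)-(d-3)=(m-1)(d-2)\ge m-1,$$
where $\Omega$ is a local volume form on $\bar K$.

Let $E\subset\tilde K$ be a prime divisor on which $z_0$ and $\iota$ have orders
$a>0$ and $b\le a$. If $E$ is not exceptional, then $b=0$, since $\bar F$ does
not vanish identically on $K$ (use Lemma 2 for even $n$). If $E$ is exceptional,
then $\Omega$ has order at least $a$ on $E$, because $z_0$ is a local coordinate
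on $\bar K$. In this case $z_0^j\Omega/\iota^m$ has order at least
$a+ja-mb\ge0$. So our form has no poles on $\tilde K$ except one of order at
most $m$ along the smooth divisor $X'$. By the comparison of the pole order and
Hodge filtrations ([Gr], [D 71, 3.1.11]), its residue lies in
$\cF^{m+1}H^{2m}(X')$. \qed

\section{Liouvillian periods. Proof of Theorem 2}

\subsection{Detection of vanishing cycles}

Let $x^0$ be as in Lemma 3. For $x\notin\Sigma$ close to $x^0$, let
$\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_l$ be the space of cycles vanishing at
$y^1,\dots,y^l$.
\medskip

{\bf Lemma 6.} {\it For any non-zero real $\delta\in\Lambda$ there is a
polynomial $P$ of degree at most $d-3$ such that $J_P(\delta)\not\equiv0$.}
\medskip

{\it Proof.} Let $x$ move along a transversal to $\Sigma$ with coordinate
$\xi=\psi(x)$. Near $y^i$, with $p=p_i$, we integrate a form
$$\frac{\varphi(s,w,\xi)\,ds\,dw}{(s^{p+1}+\sum w_j^2-\xi)^m},$$
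where $\varphi$ is $P$ times an invertible function. The elements of $\Lambda_i$
correspond to the vectors $(a_0,\dots,a_p)$ with $\sum a_\nu=0$, where $a_\nu$ is
attached to the root $s_\nu=\epsilon^\nu\xi^{1/(p+1)}$ and
$\epsilon=e^{2\pi\sqrt{-1}/(p+1)}$. The difference of two roots corresponds to
the sphere fibred over a path joining them.

Suppose first that $\varphi=\varphi(s)$. The integral of
$\varphi\,ds\,dw/d(s^{p+1}+\sum w_j^2)$ over this sphere is a non-zero constant
times $\int\varphi(s)(\xi-s^{p+1})^{m-1}ds$ along the path. Differentiating
$m-1$ times in $\xi$, we find that the period of our form is a non-zero constant
times $\int\varphi(s)ds$. Monomials of $\varphi$ containing $w$ or $\xi$
contribute $O(\xi)$, by quasihomogeneity and by parity in $w$. So the component
$\delta_i$ of $\delta$ contributes
\begin{equation}
c\sum_{j=1}^{p}\hat a(j)\,\frac{\varphi_{j-1}}{j}\,\xi^{j/(p+1)}+O(\xi),\qquad
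\hat a(j)=\sum_\nu a_\nu\epsilon^{\nu j},\label{exp}
\end{equation}
where $c\ne0$ and $\varphi(s,0,0)=\sum\varphi_js^j$. The coefficients in
(\ref{exp}) depend only on the restriction of $P$ to the singular scheme.

Fix $i$ with $\delta_i\ne0$. The numbers $a_\nu$ are real, so $\hat a(j)\ne0$ for
some $j$ with $1\le j\le(p_i+1)/2$. Take a polynomial $P$ in one linear
coordinate on $L$, with a zero of order exactly $j-1$ at $y^i$, zeros of order
$p_{i'}$ at all other points $y^{i'}$, and no further zeros. By Lemma 3b) and
(\ref{exp}), $J_P(\delta)$ has a non-zero leading term of order
$\xi^{j/(p_i+1)}$.

It remains to bound the degree. If $l\ge2$, then
$\deg P\le\sum p_{i'}-1\le d-l-1\le d-3$, where the sum is over all points. If
$l=1$, then $\deg P=j-1\le[d/2]-1\le d-3$. \qed

\subsection{Principal theorem on Liouvillian periods}\mbox{}
\medskip

{\bf Theorem 4.} {\it Let $f=I_P(\gamma)$ be Liouvillian.

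a) If $q$ does not divide $\bar F$, then all branches of $f$ are holomorphic at
generic points of $\Sigma$, and $D(\partial)f=0$ for some polynomial $D$ not
divisible by $q$.

b) If $n\le4$, $\deg P\le d-3$, and $\gamma$ is a linear combination of cycles
obtained from $\kappa$ by the Gauss--Manin connection, then $f=0$.}
\medskip

{\it Proof.} a) Let $T$ be the monodromy along any simple loop around a generic
point $x^0\in\Sigma$, and $\Lambda$ the corresponding space of vanishing cycles.
The intersection form on $\Lambda$ is, up to sign, that of a sum of root lattices
$A_{p_i}$. Hence $\Lambda$ embeds in both $\cH$ and $\tilde\cH$, and each of them
is the sum of $\Lambda$ and its orthogonal complement. The operator $T$ is the
identity on this complement. On $\Lambda$ it is a Coxeter element, so it has
finite order and no invariant vectors. In particular, $T$ is trivial on the
kernel of $\cH\to\tilde\cH$.

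We claim that $T$ is trivial on $\tilde\cH_\fin$. Otherwise the rational subspace
$(T-1)\tilde\cH_\fin\subset\Lambda\cap\tilde\cH_\fin$ contains a real
$\delta\ne0$. By Corollary 1, $\delta$ has type $(m,m)$ in every fibre. By Lemma
5, $J_{P'}(\delta)\equiv0$ for all $P'$ of degree at most $d-3$. This contradicts
Lemma 6.

The space spanned by the branches of $f$ is a subquotient of $\cH$ with almost
solvable monodromy. By Proposition 1a), each of its composition factors occurs in
$\tilde\cH_\fin$ or in the kernel of $\cH\to\tilde\cH$. So $T$ is trivial on all
these factors. Having finite order, it is trivial on the whole space. Averaging
over the powers of $T$, we see that each branch is the period of a class in
$\Lambda^\perp\subset\cH$. Such a class is represented by a cycle avoiding small
balls around $y^1,\dots,y^l$, so its period is holomorphic at $x^0$. By Lemma 4,
Proposition 2b) now applies to $f$.

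b) Here $I_P=J_P$, so by Lemma 5 we may replace $\cH$ by its image in
$\tilde\cH$. This image is a local subsystem, and therefore contains the
components $\gamma_\fin$ and $\gamma_\infty$ of $\gamma$. By Corollary 1,
$\kappa_\fin$, and hence $\gamma_\fin$, has type $(m,m)$ in every fibre. Thus
$J_P(\gamma_\fin)=0$ and $f=J_P(\gamma_\infty)$. The branches of $f$ then span a
subquotient of $\tilde\cH_\infty$ with almost solvable monodromy, which must be
zero. \qed
\medskip

{\bf Remark.} Let $F$ be $S$-generic and hyperbolic, and let $P$ not vanish
identically on $C$. By [V 98, Theorem 7 and Lemma 11], the potential is ramified
along $\Sigma$ in each of the zones numbered $1,\dots,[d/2]$ there. By Theorem
4a) it is not Liouvillian in these zones, whether or not $M$ is compact. This
reproves and strengthens the theorem of [V 98], [E] without determining the
monodromy group.

\subsection{Proof of Theorem 2}

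Suppose that $v=c\,I_P(\kappa)$ is Liouvillian. If $n=3$ and (i) holds, then
$v=0$ by Theorem 4b). Hence $P$ vanishes on $W$, which is impossible. If $n\ge4$,
then (i) implies (ii) by Lemma 2. So we may assume (ii).

Let $y^0$ be a generic point of a component of $C$. Then $\Phi^{-1}(y^0)$ is
finite, because the positive-dimensional fibres of $\Phi$ lie over a set of
dimension at most $n-3$. So $y^0$ is an isolated singular point of $X_{y^0}$.
Choose a small ball $U\subset\C^N$ centred at $y^0$, and a much smaller ball
$U'\subset\C^n$ with the same centre, so that $X_x$ is transversal to
$\partial U$ for all $x\in U'$. The varieties $X_x\cap U$ form a fibre bundle
over $U'\setminus(W\cup\Sigma)$. Hence the solution $v$ defined near a point of
$(W\setminus C)\cap U'$ continues along all paths in this set.

By Proposition 2a) and Theorem 4a), all branches so obtained are holomorphic at
generic points of $W$ and $\Sigma$. The complement in $U'$ of an analytic set of
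codimension $2$ is simply connected, so by Hartogs' theorem $v$ is holomorphic in
$U'$. Thus $v=FR$ with $R$ holomorphic, and (\ref{cauchy}) gives $P=R\rho$ on $W$
near $y^0$. The rational function $P/\rho$ therefore has no poles on the smooth
affine variety $W$. Hence $P\in(F,\rho)$, a contradiction. \qed

\section{Proof of Theorem 1b)}

Let $Z_k$ surround compact ovals, and let $\Gamma$ be the part
$M_1\cup\dots\cup M_k$ of the Arnold cycle. We suppose that the potential $u$ of
the standard charge is Liouvillian in $Z_k$.

\subsection{Harmonic moments}\mbox{}
\medskip

{\bf Lemma 7.} {\it We have $\int_\Gamma e^{\xi\cdot y}\omega=0$ for all
isotropic $\xi$.}
\medskip

{\it Proof.} By Corollary 2 and Theorem 4 (part b) if $n=3$, part a) if $n\ge4$),
$D(\partial)u=0$ in $Z_k$ for some $D$ not divisible by $q$. Write $u=u'+u''$,
where $u'$ is the potential of the charge on $\Gamma$. The function
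$D(\partial)u'$ is harmonic outside $M_k$ and tends to zero at infinity. In $Z_k$
it equals $-D(\partial)u''$, which is harmonic also on $M_k$ and inside it. By
Liouville's theorem $D(\partial)u'=0$ outside $M_k$.

So $D(\partial)u'$ is a distribution with compact support, and its Laplacian
annihilates the harmonic function $e^{\xi\cdot y}$. This means that
$D(-\xi)\int_\Gamma e^{\xi\cdot y}\omega=0$. It remains to note that the
isotropic cone is irreducible. \qed

\subsection{Moments of low degree}\mbox{}
\medskip

{\bf Proposition 3.} {\it Let $r=d-n\ge1$, and let $\Gamma$ be a compact
$(n-1)$-cycle in $W$ with $\int_\Gamma e^{\xi\cdot y}\omega=0$ for all isotropic
$\xi$. Then $\int_\Gamma P\omega=0$ for all polynomials $P$ of degree at most
$r$.}
\medskip

The hyperplanes $H=\{\zeta\cdot z=sz_0\}$ with $q(\zeta)=0$ form a quadratic cone
$B$ in the dual projective space. It is normal, and is smooth outside its vertex,
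the hyperplane at infinity. Let $B^0\subset B_{\rm reg}$ be the dense open set of
hyperplanes transversal to $\bar W$. Put $Y_H=\bar W\cap H$, and let
$\cY\subset\bar W\times B_{\rm reg}$ be the total space of this family.

Let $\cE$ be the vector bundle on the dual projective space whose fibre over $H$
is the space of forms of degree $r$ on $H$. By adjunction, $\cE|_{B_{\rm reg}}$
is, up to a twist by a line bundle, the direct image of the dualizing sheaf of
$\cY$. Over $B^0$ this identification sends a polynomial $P$ of degree at most
$r$ to
$$\omega_P={\rm Res}\,\frac{P\omega}{s-\zeta\cdot y}\ \in H^{n-2,0}(Y_H).$$

{\bf Lemma 8.} {\it a) The variety $\cY$ has rational singularities.

b) There is an irreducible complex local subsystem
${\mathcal S}\subset H^{n-2}(Y_H,\C)$ over $B^0$ whose fibres contain
$H^{n-2,0}(Y_H)$.}
\medskip

{\it Proof.} a) Choose coordinates in which $q(z)=z_+z_-+q(z')$,
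$z'\in\C^{n-2}$. Locally $\cY$ is given in $\bar W\times B_{\rm reg}$ by
$$z_-+2\lambda\cdot z'-q(\lambda)z_+-sz_0=0,$$
where $(\lambda,s)\in\C^{n-2}\times\C$ are coordinates on $B$. At a singular
point $z_0=0$ and $z'=\lambda z_+$, so $z_+\ne0$. Also $H$ is tangent to $\bar W$
there. Since $H$ is not the hyperplane at infinity, $z_0$ is a local coordinate
on $\bar W$. In the chart $z_+=1$ the equation is
$q(\lambda-z')+sz_0=q(z)$, and its second differential has rank at least
$n\ge3$. Such a double point is a deformation of the surface singularity $A_1$,
and hence is rational [El].

b) By Proposition 1c), the primitive cohomology is an orthogonal sum of
irreducible variations. Each projector of this decomposition induces a
holomorphic endomorphism of $\cE|_{B^0}$ that does not increase the $L^2$-norm of
forms on $Y_H$. By a), the sections of the dualizing sheaf of $\cY$ are exactly
the holomorphic forms of top degree, defined over $B^0$, that are square
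integrable locally over $B_{\rm reg}$. So the endomorphism extends to
$B_{\rm reg}$, and by normality to $B$.

The bundle ${\rm End}\,\cE$ on $\C P^n$ is the sum of the irreducible homogeneous
bundles with highest weights $(j,0,\dots,0,-j)$ of $GL_n$, $0\le j\le r$. As
$n\ge3$, Bott's theorem [Bo] gives $H^0({\rm End}\,\cE)=\C$ and
$H^1({\rm End}\,\cE\otimes\cO(-2))=0$. Since $B$ is a quadric, all endomorphisms
of $\cE|_B$ are scalar. So exactly one of the projectors is non-zero on
$H^{n-2,0}$. \qed
\medskip

{\it Proof of Proposition 3.} For $|s|\gg|\zeta|$ put
$$\Psi_P(\zeta,s)=\int_\Gamma\frac{P\omega}{s-\zeta\cdot y}.$$
The integrand is holomorphic on $\bar W\setminus Y_H$, so $\Psi_P$ continues along
all paths in $B^0$. By assumption all moments
$\int_\Gamma(\zeta\cdot y)^j\omega$ vanish, hence $\Psi_1\equiv0$.

The variation of $\Gamma$ along a loop in $B^0$ is homologous to zero in
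$\bar W$. So it is the tube over a class $\delta\in H_{n-2}(Y_H)$, and
$\int_\delta\omega_1\equiv0$. The classes with the latter property form a local
system. Its annihilator contains $\omega_1\ne0$, so it meets ${\mathcal S}$
non-trivially, and therefore contains ${\mathcal S}$. Consequently
$\int_\delta\omega_P\equiv0$ for all $P$ of degree at most $r$. Thus for a fixed
generic $\zeta$ the function $\Psi_P$ is single-valued and holomorphic in $s$
outside a finite set.

Let $\hat W$ be the part of a resolution of $\cY$ lying over the line
$\{(\zeta,s):s\in\C\}$. For generic $\zeta$ it is smooth and contains $W$, and
$\zeta\cdot y$ extends to a proper function $\ell:\hat W\to\C$. By Lemma 8a) the
form $P\omega$ is holomorphic on $\hat W$. Take a polygonal tree
$\Theta\subset\C$ containing the critical values of $\ell$, and move $\Gamma$ to a
homologous semialgebraic cycle $\Gamma'\subset\ell^{-1}(\Theta)$. Let $\mu$ be the
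image under $\ell$ of the complex measure $P\omega|_{\Gamma'}$. It has no atoms,
because a holomorphic form of top degree vanishes on the fibres of $\ell$.

The Cauchy transform $\int d\mu(t)/(s-t)$ equals $\Psi_P$ for large $s$, and hence
on all of $\C\setminus\Theta$. Applying $\bar\partial$, we see that $\mu$ is
supported on a finite set. So $\mu=0$, and its total mass $\int_\Gamma P\omega$
is zero. \qed

\subsection{A non-zero moment}

Let $I$, $J$, $L$ be finite sets of positive numbers, where $I$ is non-empty and
its elements are smaller than all elements of $J$. For an integer $A\ge0$ put
$$S(A;I,J,L)=\sum_{t_0\in I}\ \mathop{\rm Res}_{t=t_0}\
\frac{t^A}{\prod_{a\in I}(t-a)\prod_{b\in J}(b-t)\prod_{c\in L}(t+c)}.$$

{\bf Lemma 9.} {\it If $A\ge|I|+|L|-2$, then $S\ge0$, and $S>0$ if $L$ is
non-empty.}
\medskip

{\it Proof.} If $|I|=1$, then clearly $S>0$. If $L$ is empty, then $S$ is a
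divided difference, at positive nodes, of a power series with non-negative
coefficients, so $S\ge0$. In the remaining cases $A\ge1$. Choose $a\in I$ and
$c\in L$. The identity
$$t=\frac{c\,(t-a)+a\,(t+c)}{a+c}$$
expresses $S$ as a combination of $S(A-1;I\setminus a,J,L)$ and
$S(A-1;I,J,L\setminus c)$ with positive coefficients. By induction the first of
these numbers is positive and the second is non-negative. \qed
\medskip

{\it End of the proof of Theorem 1b).} If $d\le n+1$, put $j=0$. Otherwise choose
the integer $j$ so that $d-n-1\le2j\le d-n$. In both cases
\begin{equation}
\int_\Gamma q(y)^j\,\omega=0.\label{zero}
\end{equation}
In the first case this is Lemma 7 with $\xi=0$, and in the second it follows from
Lemma 7 and Proposition 3. Put $A=n-1+2j$; then $A\ge d-2$.

For $\theta\in S^{n-1}$ let $F_\theta(t)=F(t\theta)$, and let $t_1<\dots<t_k$ be
the first $k$ positive roots of $F_\theta$. In polar coordinates the left side of
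(\ref{zero}) is
$$\int_{S^{n-1}}\ \sum_{i=1}^k\frac{t_i^A}{F_\theta'(t_i)}\ d\theta .$$
All roots of $F_\theta$ are real and simple. Let $I=\{t_1,\dots,t_k\}$, let $J$
consist of the other positive roots, and $L$ of the absolute values of the
negative ones. The integrand is a positive multiple of
$(-1)^kF(0)\,S(A;I,J,L)$. The set $L$ is non-empty because the opposite ray also
meets $M$, and $|I|+|L|\le d$. By Lemma 9 the integrand has the same strict sign
for all $\theta$. This contradicts (\ref{zero}). \qed

\section{Proof of Theorem 3}

The polynomial $f(q(y))$ defines a union of concentric spheres. It is strictly
hyperbolic, and so is its small perturbation $F=f(q(y))-\varepsilon y_1$. A
singular point of $W$ would lie on the $y_1$-axis and give a multiple root of
$f(y_1^2)-\varepsilon y_1$; for small $\varepsilon$ there is none.

For the cubic, $W$ is smooth because $h$ has simple roots. The singular points of
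$\bar W$ are given by $z_0=z_1=z_2^2+\dots+z_n^2=0$ and are not real. The real
projective surface consists of an oval and a one-sided component. A line through
a point inside the oval meets the oval at least twice and also meets the other
component. So $F$ is strictly hyperbolic with respect to such a point.

Write $y=(y_1,y')$. In both cases $W$ is swept out by the quadrics
$$y_1=a(t),\qquad q(y')=b(t),\qquad t\in\C,$$
where $a$ and $b$ are polynomials. In the first case $t=q(y)$,
$a=f(t)/\varepsilon$, $b=t-a^2$. In the second case $a=t$, $b=h(t)$. These
quadrics are irreducible, hence so are $W$ and $F$. At real points off the axis
put $y'=\sqrt b\,\theta$, $\theta\in S^{n-2}$. Then in both cases
$$\omega={\rm const}\cdot b(t)^{(n-3)/2}\,dt\,d\theta .$$

Lemma 1 is local, so it applies to these surfaces. Take a real point $x=(x_1,x')$
close to a point of $M$ off the axis, and let $\tau$ be slightly larger than the
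squared distance from $x$ to $M$. The cycle $\kappa(\tau)$ in (\ref{GL}) continues
to the small real sphere $M\cap\{g=\tau\}$. So the integral in (\ref{GL}), with
$P=1$, is the $\tau$-derivative of the charge of $M\cap\{g\le\tau\}$. Put $R=|x'|$
and
$$p(t)=\big((a(t)-x_1)^2+b(t)+R^2-\tau\big)/2R .$$
For fixed $t$ the inequality $g\le\tau$ defines the spherical cap
$\theta\cdot x'/R\ge p/\sqrt b$. Differentiating the volume of this cap, we find
that our integral equals
$$\frac{\rm const}{R}\int_{t_1}^{t_2}\big(b(t)-p(t)^2\big)^{(n-4)/2}\,dt,$$
where $t_1,t_2$ are two roots of the polynomial $b-p^2$.

Since $n$ is even, the integrand is a polynomial in $t$. So this expression is an
algebraic function of $(x,\tau)$. By (\ref{GL}) and Lemma 1, the solution $v$ of
(\ref{cauchy}) is algebraic. The potential is zero in $Z_0$ and changes by a
branch of $v$ at each crossing of $M$. It is therefore algebraic in every
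component of $\R^n\setminus M$. \qed

\end{document}
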